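\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bn}{\mathbb B^N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[Infinitely many positive solutions]{Infinitely many positive solutions for a class of critical exponent problems in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$-\Delta_{\bn}u-\la u=a(x)u^{2^*-1}+f(x),\qquad u\in H^1(\bn),$$
where $N\ge4$, $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$, $f\ge0$ is small and compactly supported, and the positive potential $a$ tends to $1$ at infinity. Earlier work gives two or three solutions, under restrictions on the sign of $a-1$ and on the size of $a$. We show that the behaviour of $a$ near a single point at infinity can force infinitely many solutions, with no such restriction and no symmetry. For instance, let $a$ be smooth on the closed unit ball and equal to $1$ on its boundary. If its outward normal derivative is positive at one boundary point, then there are infinitely many positive solutions when $N=4$, and also when $N=5$ and $f\not\equiv0$. For $f\equiv0$ the same is true in every dimension for almost every member of a one-parameter family of compactly supported perturbations of $a$. When $N=4$ and $f\equiv0$, at least one positive solution exists whatever the normal derivative is. The main point is to exclude Aubin--Talenti bubbles at min-max levels of arbitrarily large energy.
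\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bn$, $N\ge4$, be the ball model of the hyperbolic space, and let $d$ be its geodesic distance. The subject of this article is the problem
\begin{equation}\tag{$P_{a,f}$}\label{P}
-\Delta_{\bn}u-\la u=a(x)u^{2^*-1}+f(x),\qquad u>0,\qquad u\in H^1(\bn),
\end{equation}
where $2^*=\frac{2N}{N-2}$ and $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$. For such $\la$, the expression $\|u\|^2=\int(|\nabla_{\bn}u|^2-\la u^2)$ defines an equivalent norm on $H^1(\bn)$. We denote by $S_\la$ the best constant in the Poincar\'e--Sobolev inequality $S_\la\|u\|_{2^*}^2\le\|u\|^2$.

Mancini and Sandeep \cite{MS} showed that the solutions of the limiting problem $(P_{1,0})$ are exactly the translates $\U_y$, centred at $y\in\bn$, of one radial extremal $\U$ of this inequality. These are the \emph{hyperbolic bubbles}. By \cite{BK},
\begin{equation}\label{decay}
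C^{-1}e^{-c\,d(x,y)}\le\U_y(x)\le Ce^{-c\,d(x,y)},\qquad c:=\tfrac{N-1+\sqrt{(N-1)^2-4\la}}2\in\left(\tfrac{N-1}2,\tfrac N2\right).
\end{equation}

Bhakta, Ganguly, Gupta and Sahoo \cite{BGGS} asked what remains of these solutions once $a$ and $f$ are introduced. For small $f\not\equiv0$ they found two solutions if $a\ge1$ and $\|a\|_\infty$ is below an explicit threshold. They found three if $1-Ce^{-\delta d(x,0)}\le a\le1$ and $a\not\equiv1$; the energy estimate behind this result is carried out for $\delta>2^*c+N-1$. We shall see that the picture is quite different for smaller $\delta$, as soon as the lower bound on $a$ is sharp near one point at infinity.

Our hypotheses are the following. Derivatives are measured in the hyperbolic metric.
\begin{itemize}
\item[\textbf{(A)}] $0<a\in C^2(\bn)$, and $|a-1|+|\nabla a|+|\nabla^2a|\to0$ as $d(x,0)\to\infty$.
\item[\textbf{(B)}] For some $\delta\in\big(\frac{2c}{2c+1},2c\big)$ and some Euclidean neighbourhood $\mathcal V$ of a point of $S^{N-1}$,
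$$1-a\le Ce^{-\delta d(x,0)}\ \text{ in }\bn,\qquad 1-a\ge C^{-1}e^{-\delta d(x,0)}\ \text{ in }\mathcal V\cap\bn.$$
\item[\textbf{(F)}] $f\ge0$ is bounded, has compact support, and
$$\|f\|_{H^{-1}}<\tfrac4{N+2}\big[(2^*-1)\|a\|_\infty\big]^{-\frac{N-2}4}S_\la^{\frac N4}.$$
\end{itemize}
The constant in (F) is that of \cite{BGGS}, and $f\equiv0$ is allowed. Put $\tilde\la=\la-\frac{N(N-2)}4>0$ and
$$Z(a):=\Big\{x\in\bn:\ \nabla a(x)=0,\quad \tilde\la+\frac{(N-2)(N-4)}{8(N-1)}\,\frac{\Delta_{\bn}a(x)}{a(x)}\le0\Big\}.$$
Under (A) this set is compact. It is always empty when $N=4$. The main results are as follows.

\begin{theorem}\label{T1}
Let {\rm(A)}, {\rm(B)} and {\rm(F)} hold. Assume either that $Z(a)=\emptyset$, or that $N=5$ and $f\not\equiv0$.
\begin{itemize}
\item[(i)] If $f\equiv0$, or if $\delta<c$, then \eqref{P} has infinitely many solutions with pairwise distinct energies.
\item[(ii)] In the remaining range $c\le\delta<2c$, for every $n$ there is $\epsilon_n>0$ such that \eqref{P} has at least $n$ solutions whenever $\|f\|_{H^{-1}}<\epsilon_n$.
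\end{itemize}
\end{theorem}

For almost every potential, in the following sense, the condition on $Z(a)$ is not needed in any dimension.

\begin{theorem}\label{T2}
Let $N\ge4$ and let $a$ satisfy {\rm(A)} and {\rm(B)}. Let $\chi\in C_c^\infty(\bn)$, $0\le\chi<1$, be such that $\{\chi>0\}$ is an open ball containing $Z(a)$. Put $a_s=(1-s\chi)a$. Then, for almost every $s\in(0,1)$, the problem $(P_{a_s,0})$ has infinitely many solutions with pairwise distinct energies.
\end{theorem}

For potentials that are smooth up to the sphere at infinity, existence does not require (B).

\begin{theorem}\label{T3}
Let $a$ be positive and of class $C^N$ on the closed Euclidean unit ball, with $a=1$ on $S^{N-1}$. If $N\ge5$, assume that $Z(a)=\emptyset$. Then $(P_{a,0})$ has a solution.
\end{theorem}

A positive function of class $C^2$ on the closed ball, equal to $1$ on $S^{N-1}$, satisfies (A). It satisfies (B) with $\delta=1<c$ if its outward normal derivative is positive at one point. Thus the theorems contain the assertions of the abstract.

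We now place these results in the literature. For the subcritical scalar field equation in $\R^N$, existence goes back to Bahri--Li \cite{BLi} and Bahri--Lions \cite{BL}, and the nonhomogeneous problem to Adachi--Tanaka \cite{AT}. The subcritical equation on $\bn$ is treated in \cite{GGS}. Existence for $(P_{a,0})$ is studied through critical points at infinity in \cite{BGGS2}.

Infinitely many positive solutions of the subcritical Euclidean equation were obtained by Wei--Yan \cite{WY} for radial potentials, and by Cerami--Passaseo--Solimini \cite{CPS} for small ones. The work closest to ours is that of Zhang \cite{Z}, who needs only the leading term of the potential at infinity to be radial. The topological scheme of Section~\ref{S5} is the one used there. Peaks placed on a moving circle are linked with peaks arranged along a binary tree, a construction that comes from waist inequalities \cite{Gr,KV}. The resulting levels are then compared modulo the energy of one peak, an idea of Devillanova--Solimini \cite{DS}.

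At the critical exponent this last comparison fails. By the decomposition theorems of \cite{BS,BGGS}, a Palais--Smale sequence may also contain Aubin--Talenti bubbles. Their energy depends on the value of $a$ at the concentration point. Since $a$ is not constant, sums of these energies cover every sufficiently large number. Hence no estimate of a high min-max level can by itself show that the weak limit is nontrivial.

We proceed as follows. We make the nonlinearity slightly subcritical above a height $M$, and prove that solutions of any energy can exceed $M$ only by blowing up at a point of $Z(a)$. We then construct min-max levels which exceed the energy of $k$ hyperbolic bubbles by a positive amount that tends to zero as $k\to\infty$. The lower bound uses the potential in $\mathcal V$ only. This gives Theorem~\ref{T1}. For Theorem~\ref{T2}, we observe that a bubble concentrating on $Z(a_s)$ would make the level grow at a definite rate in $s$. The level is monotone in $s$ and stays in a shrinking interval, so this can happen only for a small set of $s$. Struwe's monotonicity method \cite{St} makes the argument rigorous.

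\begin{remark}
We do not settle the case $\delta\le\frac{2c}{2c+1}$, where the intervals containing our levels no longer shrink. Nor do we decide whether the exceptional null set in Theorem~\ref{T2} can be nonempty.
\end{remark}

Section~\ref{S2} collects preliminaries. Section~\ref{S3} contains the blow-up analysis and the Palais--Smale decomposition of the truncated problem. The energy estimates are proved in Section~\ref{S4}, and the min-max scheme is built in Section~\ref{S5}. Theorems~\ref{T1} and \ref{T2} are proved in Section~\ref{S6}, and Theorem~\ref{T3} in Section~\ref{S7}.

\medskip
\noindent{\bf Notation:} We write $\HH=H^1(\bn)$, $q=2^*-1$ and $m=\frac1NS_\la^{N/2}$, so that $\|\U\|^2=\int\U^{2^*}=Nm$. Orthogonality and the $H^{-1}$ norm refer to $\|\cdot\|$. Unmarked integrals are over $\bn$, with respect to the hyperbolic volume $dV$. The point at distance $r$ from $0$ in the direction $\theta\in S^{N-1}$ is $\xi(r,\theta)$. The energy functional is
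$$I(u)=\frac12\|u\|^2-\frac1{2^*}\int au_+^{2^*}-\int fu.$$
By the maximum principle, its nonzero critical points solve \eqref{P}. Hypotheses (A) and (F) are in force throughout.

\section{Preliminaries}\label{S2}

\noindent{\bf Distance.} For $y=\xi(r,\theta)$ and $z=\xi(r',\theta')$,
\begin{equation}\label{cosh}
\cosh d(y,z)=1+\frac{2|y-z|^2}{(1-|y|^2)(1-|z|^2)}=\cosh(r-r')+\tfrac12\sinh r\sinh r'\,|\theta-\theta'|^2 .
\end{equation}
Together with \eqref{decay} and $2^*c>N-1$, this gives, for every $\eta>0$,
\begin{equation}\label{far}
d(y,z)\ge r+r'-C_\eta\ \text{ if }|y-z|\ge\eta,\qquad\int_{\{|z-y|\ge\eta\}}\U_y^{2^*}\,dV(z)\le C_\eta e^{-2^*cr}.
\end{equation}

\begin{lemma}\label{conv}
If $0<\beta<\alpha$ and $\alpha+\beta>N-1$, then
$$\int e^{-\alpha d(x,z)-\beta d(y,z)}\,dV(z)\le Ce^{-\beta d(x,y)}.$$
\end{lemma}

\begin{proof}
Let $s$ be the distance from $z$ to a geodesic through $x$ and $y$. Let $t$ be the arclength coordinate of the foot of $z$, with $t=0$ at $x$ and $t=D=d(x,y)$ at $y$. Then $\cosh d(x,z)=\cosh s\cosh t$, so $d(x,z)\ge s+|t|-\log4$, and likewise for $y$. The volume density is at most $e^{(N-1)s}$. After integrating in $s$ we are left with $C\int_\R e^{-\alpha|t|-\beta|t-D|}dt\le Ce^{-\beta D}$.
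\end{proof}

\noindent{\bf Nondegeneracy.} The map $y\mapsto\U_y\in\HH$ is a $C^1$ immersion. By \cite{GS} (see also \cite{BGKM}), the kernel of $-\Delta_{\bn}-\la-q\,\U_y^{q-1}$ in $\HH$ is spanned by the $N$ derivatives of $\U_y$ with respect to $y$. Let $E(y)$ be the span of $\U_y$ and these derivatives. Since $\U_y$ minimizes the Poincar\'e--Sobolev quotient, there is $\kappa>0$ with
\begin{equation}\label{nondeg}
q\int\U_y^{q-1}w^2\le(1-\kappa)\|w\|^2\qquad\text{for all }w\perp E(y).
\end{equation}

\noindent{\bf The small solution.} If $f\equiv0$, the function in the next lemma is $u_0=0$.

\begin{lemma}\label{small}
The functional $I$ has a bounded critical point $u_0\ge0$ at which $I''$ is coercive. Moreover $u_0\le C_\sigma e^{-\sigma d(x,0)}$ for every $\sigma<c$.
\end{lemma}

\begin{proof}
Define $\rho$ by $q\|a\|_\infty S_\la^{-2^*/2}\rho^{q-1}=1$. Then $I''(u)$ is coercive when $\|u\|<\rho$. When $\|u\|=\rho$, (F) gives $I'(u)u\ge\frac4{N+2}\rho^2-\rho\|f\|_{H^{-1}}>0$. Thus $I$ is convex on the ball $\|u\|\le\rho$ and has an interior minimizer $u_0$. By the Brezis--Kato theorem and local elliptic estimates, $u_0$ is bounded and vanishes at infinity.

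Let $\frac{N-1}2<\sigma<c$. Then $\la'=\sigma(N-1-\sigma)$ lies in $\big(\la,\frac{(N-1)^2}4\big)$. Outside a large ball, $u_0$ is a subsolution and $e^{-\sigma d(x,0)}\in\HH$ is a supersolution of the coercive operator $-\Delta_{\bn}-\la'$. Comparison gives the decay.
\end{proof}

\section{Blow-up analysis and Palais--Smale decomposition}\label{S3}

For large $M$ put $p=q-1/M$. Fix $g=g_M\in C^1(\R)$ such that
$$g(t)=t_+^q\ \text{ for }t\le M,\qquad p\le\frac{tg'(t)}{g(t)}\le q\ \text{ for }t>0,\qquad\frac{tg'(t)}{g(t)}=p\ \text{ for }t\ge2M.$$
Let $G=G_M$ be its primitive with $G(0)=0$. For $t>0$ and $0\le w\le1$ we have
\begin{equation}\label{g}
(p+1)G(t)\le tg(t)\le2^*G(t),\qquad w^q\le\frac{g(tw)}{g(t)}\le w^p.
\end{equation}
Define
$$I_M(u)=\frac12\|u\|^2-\int aG_M(u)-\int fu.$$
Then $I_M\ge I$, with equality if $u\le M$. Since $g_M$ is subcritical, critical points of $I_M$ belong to $W^{2,s}_{loc}$ for all $s<\infty$ and vanish at infinity. They are nonnegative, and those bounded by $M$ are critical points of $I$.

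The next result assumes no bound on the energy. Its proof uses the Pohozaev sign argument of compactness theory for scalar curvature equations, as in \cite{Li,Dr}. The combination that defines $Z(a)$ is familiar from that setting; see \cite{Co}.

\begin{proposition}\label{blow}
Let $M_n\to\infty$, and let $u_n$ be a critical point of $I_{M_n}$ with $u_n(x_n)=\max u_n>M_n$. Then, along a subsequence, $x_n\to x_*\in Z(a)$, and
\begin{equation}\label{mass}
\liminf_{n\to\infty}\int_{B_\rho(x_*)}G_{M_n}(u_n)\,dV\ge\kappa_0\qquad\text{for every }\rho>0,
\end{equation}
where $\kappa_0>0$ depends only on $N$ and $\|a\|_\infty$. If $N=5$ and $f\not\equiv0$, no such sequence exists.
\end{proposition}

\begin{proof}
We pass to subsequences freely and often omit the index $n$. Either $x_n$ converges to a point $x_*\in\bn$, or $d(x_n,0)\to\infty$.

\medskip\noindent{\bf Step 1: Rescaling.} Move $x_n$ to the origin by a hyperbolic translation. Use coordinates in which the metric is $\varrho^2|dx|^2$, with $\varrho=(1-|x|^2/4)^{-1}$. Let $a_n$ and $f_n$ be the translated coefficients. By (A), $a_n\to a_*$ in $C^2(|x|\le1)$, where $a_*$ is a translate of $a$ or the constant $1$. Set
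$$L=\max u_n,\qquad\eps^2=\frac{N(N-2)L}{a_n(0)g(L)}\to0,\qquad w(y)=L^{-1}\big(\varrho^{\frac{N-2}2}u_n\big)(\eps y)\quad(|y|\le1/\eps).$$
Then $0<w\le C$. By conformal covariance, $-\Delta w=(\tilde\la\eps^2\varrho^2+V)w+F$, where
$$V=\eps^2\varrho^2a_n\frac{g(u_n)}{u_n},\qquad F=\eps^2L^{-1}\varrho^{\frac{N+2}2}f_n.$$
For large $n$ we have $(p-1)(N-2)\ge3$, so \eqref{g} yields
\begin{equation}\label{V}
0\le V\le Cw^{\frac3{N-2}}.
\end{equation}
By \eqref{g}, a limit of $w$ solves $-\Delta U=N(N-2)U^q$ in $\R^N$, with $U(0)=\max U=1$. The classification theorem of \cite{CGS} shows that $w\to U=\jy^{2-N}$ in $C^1_{loc}$, where $\jy=(1+|y|^2)^{1/2}$.

Let $R\le1/\eps$ be the largest radius such that $w\le2U$ on $B_R$, and put $\ell=\eps R\le1$. Clearly $R\to\infty$. If $x_n$ converges and $f\not\equiv0$, then $u_n\ge(-\Delta_{\bn}-\la)^{-1}f_n\ge C^{-1}$ for $|x|\le1$. Evaluating at $|y|=R$, we get in this case
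\begin{equation}\label{LR}
L^{-1}\le CR^{2-N}.
\end{equation}
In the other cases $F\equiv0$ for large $n$. Hence $0\le F\le C\ell^2R^{-N}$ always. It follows that
\begin{equation}\label{grad}
0\le-\Delta w\le C\big(\jy^{-N-1}+\eps^2\jy^{2-N}\big)\ \text{ in }B_R,\qquad|\nabla w|\le C\jy^{1-N}\ \text{ in }\overline{B}_{R/2},
\end{equation}
the second bound by interior gradient estimates.

Let $\mu_n$ be the measure $L^{-2}\eps^{2-N}G(u_n)\,dV$, written in the variable $y$ and restricted to $B_{R/2}$. Its density is at most $C\jy^{1-2N}$ and converges pointwise to $\frac{(N-2)^2}{2a_*(0)}U^{2^*}$. Since $N\ge4$, its moments of order at most two converge. In particular $\int y\,d\mu_n\to0$. Also $g(L)\le L^q$ gives $L^2\eps^{N-2}\ge C^{-1}$. This proves \eqref{mass} whenever $x_n$ converges.

\medskip\noindent{\bf Step 2: Pohozaev identities.} Let $D=\{|x|<\ell/2\}$, and let $X_j=\partial_j+O(|x|)$ be a Killing field. Multiply the equation by $X_ju_n$ and integrate over $D$. This gives
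$$\Big|\int_D(X_ja_n)G(u_n)\Big|\le C\int_Df_n|\nabla u_n|+C\int_{\partial D}\big(|\nabla u_n|^2+u_n^2+G(u_n)\big).$$
After division by $L^2\eps^{N-2}$, the right side is at most $C\eps^{-1}R^{1-N}$, by \eqref{grad}. Since $X_ja_n(\eps y)=\partial_ja_n(0)+O(\eps|y|)$, we obtain
\begin{equation}\label{kill}
\eps|\nabla a_n(0)|\le C\big(\eps^2+R^{1-N}\big).
\end{equation}

Next take $X=x\cdot\nabla$. Its hyperbolic divergence is $\operatorname{div}X=N(1+X\log\varrho)\ge N$. Put $\mathcal Du=Xu+\frac1{2^*}(\operatorname{div}X)u$. For $v=\varrho^{\frac{N-2}2}u_n$ we have $x\cdot\nabla v+\frac{N-2}2v=\varrho^{\frac{N-2}2}\mathcal Du_n$. Consider the Euclidean boundary integral
$$P(v;\rho)=\int_{|x|=\rho}\Big(\rho(\partial_\rho v)^2-\frac\rho2|\nabla v|^2+\frac{N-2}2v\,\partial_\rho v\Big).$$
Multiplying the equation by $\mathcal Du_n$ and integrating by parts, we find
\begin{align*}
P(v;\ell/2)={}&\frac{\tilde\la}N\int_D(\operatorname{div}X)u_n^2+\int_D(Xa_n)G(u_n)+\int_Da_n\operatorname{div}X\Big(G(u_n)-\frac{u_ng(u_n)}{2^*}\Big)\\
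&-\int_Df_n\mathcal Du_n-\int_{\partial D}\Big(\frac{\tilde\la}2u_n^2+a_nG(u_n)\Big)|X|.
\end{align*}
The third term is nonnegative by \eqref{g}. Divide by $L^2\eps^{N-2}$. The last two terms become $O\big((\ell^2+R^{-1})R^{2-N}\big)$. In the second term, expand $\nabla a_n$ at the origin and use \eqref{kill} together with $\int y\,d\mu_n\to0$. The result is
\begin{equation}\label{poh}
P(w;R/2)\ge\eps^2K_n-C(\ell^2+R^{-1})R^{2-N},
\end{equation}
where
$$K_n=\tilde\la\int_{B_{R/2}}w^2\,dy+\frac{(N-2)^2}{2N}\,\frac{\Delta a_*(0)}{a_*(0)}\int_{\R^N}|y|^2U^{2^*}dy+o(1).$$
If $N=4$, then $K_n\to\infty$. If $N\ge5$, then $\int_{\R^N}|y|^2U^{2^*}=\frac{N(N-4)}{4(N-1)(N-2)}\int_{\R^N}U^2$, and therefore
$$K_n\to\Big(\tilde\la+\frac{(N-2)(N-4)}{8(N-1)}\frac{\Delta a_*(0)}{a_*(0)}\Big)\int_{\R^N}U^2\,dy .$$

\medskip\noindent{\bf Step 3: The sign of the boundary term.} From now on, suppose that the proposition fails. We claim that
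\begin{equation}\label{sign}
\ell\to0\qquad\text{and}\qquad\liminf R^{N-2}P(w;R/2)\ge0.
\end{equation}
Assume first that $N=4$, or that $d(x_n,0)\to\infty$, or that $x_*$ is a critical point of $a$ outside $Z(a)$. Then $\liminf K_n>0$. By \eqref{grad}, $|P(w;R/2)|\le CR^{2-N}$, so \eqref{poh} gives $\ell^2R^{N-4}K_n\le C$. Since $R^{N-4}K_n\to\infty$, we get $\ell\to0$, and \eqref{sign} follows.

Two cases remain. In both, $N\ge5$ and $K_n$ is bounded. If $\nabla a(x_*)\ne0$, then \eqref{kill} gives $\eps\le CR^{1-N}$. If $N=5$, $f\not\equiv0$ and $x_n$ converges, then $p\to7/3$, so $\eps^2\le CL^{1-p}=o(L^{-1})$, and \eqref{LR} applies. Either way $\eps^2=o(R^{2-N})$, which with \eqref{poh} gives \eqref{sign}.

\medskip\noindent{\bf Step 4: Conclusion.} Let $z_n(y)=R^{N-2}w(Ry)$ for $|y|<1/\ell$, and let $\sigma_n=-\Delta z_n\ge0$. By \eqref{grad} and $\ell\to0$, the restriction of $\sigma_n$ to $B_1$ converges to $(N-2)|S^{N-1}|$ times the Dirac mass at $0$, and $\sigma_n(B_1\setminus B_{1/3})\to0$. Also $z_n\le2|y|^{2-N}$ in $B_1$. Hence
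$$z_n\to z=|y|^{2-N}+H\quad\text{in }C^1_{loc}(B_1\setminus\{0\}),$$
with $H$ harmonic in $B_1$. The function $z_n$ is positive and superharmonic in $B_{1/\ell}$, so it dominates the Green potential of $\sigma_n$ in that ball. Consequently
$$H\ge C^{-1}\limsup\sigma_n(B_3\setminus B_1)\ge0\quad\text{in }B_1.$$
On the other hand,
$$R^{N-2}P(w;R/2)\to P(z;1/2)=-\tfrac{(N-2)^2}2|S^{N-1}|H(0).$$
So \eqref{sign} forces $H\equiv0$, and $\sigma_n(\Omega)\to0$ for the annulus $\Omega=\{1/3<|y|<3\}$.

In $\Omega$ we have $-\Delta z_n=W_nz_n+O(\ell^2)$, with $W_n=R^2V(R\,\cdot)+O(\ell^2)$. By \eqref{V}, $V^{N/2}\le CVw$. Thus $\int_\Omega W_n^{N/2}\le C\sigma_n(\Omega)+C\ell^N\to0$. The mean value inequality bounds $z_n$ in $L^1(\Omega)$. The Brezis--Kato estimate for potentials that are small in $L^{N/2}$ then bounds $z_n$ in $L^s_{loc}(\Omega)$ for every $s<\infty$.

By \eqref{V} again, $W_n\le C\ell^2+CR^{-1}z_n^{3/(N-2)}$. So $\Delta z_n\to0$ in every $L^s_{loc}(\Omega)$. Therefore $z_n$ converges locally uniformly in $\Omega$, and $z_n\to1$ uniformly on $|y|=1$. But $R<1/\eps$, so by the maximality of $R$ we have $w=2U$ at some point of $\partial B_R$. At the corresponding points $z_n\to2$. This is a contradiction.
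\end{proof}

\begin{proposition}\label{PS}
There is $M_0=M_0(N,\la)$ such that the following holds for $M\ge M_0$. Let $I_M(u_n)\to\beta$ and $I_M'(u_n)\to0$. Then $(u_n)$ is bounded and, along a subsequence,
$$u_n=u+\sum_{i=1}^l\U_{y_n^i}+o(1)\ \text{ in }\HH,\qquad\beta=I_M(u)+lm,$$
where $I_M'(u)=0$, $l\ge0$ is an integer and $d(y_n^i,0)\to\infty$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{blow} with $a\equiv1$ and $f\equiv0$. For $M\ge M_0$, every nonzero solution in $\HH$ of $-\Delta_{\bn}v-\la v=g_M(v)$ is bounded by $M$. Hence it is a hyperbolic bubble.

The rest is the usual subcritical argument; compare \cite{BS,GGS}. The sequence is bounded by \eqref{g}, and its weak limit $u$ is critical. We have $|g_M'(t)|\le C_M|t|^{p-1}$ and $a\to1$. So the Brezis--Lieb lemma shows that $u_n-u$ is a Palais--Smale sequence of the limiting truncated functional, at the level $\beta-I_M(u)$. If it does not tend to zero, it does not tend to zero in $L^{p+1}$. Lions' lemma then provides diverging translations along which it has a nonzero weak limit, and this limit is a bubble. We subtract it and repeat. Each step lowers the level by $m$ and the squared norm by $Nm$, so the process stops.
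\end{proof}

\section{Key energy estimates}\label{S4}

Put $b_k=I(u_0)+km$. The upper estimate below holds for all amplitudes, with constants independent of $k$. It rests on a convexity argument in the manner of Bahri--Coron \cite{BC}.

\begin{lemma}\label{up}
Suppose that $1-a\le Ce^{-\delta d(x,0)}$ for some $\delta\in(0,2^*c)$. There is $C_1$ with the following property. Let $d(y_i,0)=R$ and $t_i\ge0$ for $1\le i\le k$, and let $\mathcal P$ be any family of disjoint pairs of indices. Then
$$I\Big(u_0+\sum_it_i\U_{y_i}\Big)\le b_k+C_1ke^{-\delta R}-C_1^{-1}\sum_{\{i,j\}\in\mathcal P}e^{-c\,d(y_i,y_j)}.$$
\end{lemma}

\begin{proof}
Let $v=\sum t_i\U_{y_i}$. By continuity we may assume $v\ne0$. Since $I'(u_0)=0$ and $(u_0+v)^{2^*}\ge u_0^{2^*}+2^*u_0^qv+v^{2^*}$,
\begin{equation}\label{shift}
I(u_0+v)\le I(u_0)+\frac12\|v\|^2-\frac1{2^*}\int av^{2^*}.
\end{equation}
The functions $\pi_i=t_i\U_{y_i}/v$ add up to $1$. The equation of the bubbles gives $\|v\|^2=\sum_i\int\pi_iv^2\U_{y_i}^{q-1}$. By Young's inequality,
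$$\tfrac12v^2\U_{y_i}^{q-1}\le\tfrac1{2^*}av^{2^*}+\tfrac1Na^{1-\frac N2}\U_{y_i}^{2^*}.$$
Now $a^{1-N/2}\le1+Ce^{-\delta d(x,0)}$. Using Lemma~\ref{conv}, we get
$$I(u_0+v)\le I(u_0)+\frac1N\sum_i\int a^{1-\frac N2}\pi_i\U_{y_i}^{2^*}\le b_k+Cke^{-\delta R}-\frac1N\sum_i\int(1-\pi_i)\U_{y_i}^{2^*}.$$
Let $\{i,j\}\in\mathcal P$ with $t_i\le t_j$. Then $\pi_i\le\U_{y_i}/(\U_{y_i}+\U_{y_j})$. By \eqref{decay}, $1-\pi_i\ge C^{-1}e^{-c\,d(y_i,y_j)}$ on $B_1(y_i)$, and the lemma follows.
\end{proof}

For the rest of this section and in Section~\ref{S5}, we assume (B), and we assume that $f\equiv0$ or $\delta<c$. Fix a closed spherical cap $\omega\subset\mathcal V\cap S^{N-1}$. For $x=(x_1,\dots,x_k)$ write
$$W_x=u_0+\sum_i\U_{x_i},\qquad E_x=E(x_1)+\dots+E(x_k).$$

\begin{lemma}\label{low}
Fix $k$ and $\eta>0$. There are $\epsilon_0\in(0,\|\U\|)$, $R_1>0$ and $\kappa>0$ with the following property. Let $x_i=\xi(r_i,\theta_i)$, where $r_i\ge R_1$, $\theta_i\in\omega$ and $|\theta_i-\theta_j|\ge\eta$ for $i\ne j$. Then $\dim E_x=k(N+1)$. Moreover, let $w\perp E_x$ and $\|w\|\le\epsilon_0$. Then:
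\begin{itemize}
\item[(i)] $I(W_x+w)\ge b_k+\kappa\big(\sum_ie^{-\delta r_i}+\|w\|^2\big)$.
\item[(ii)] If $W_x+w=u_0+\sum_{j=1}^kt_j\U_{y_j}$ with $t_j\ge0$, then $t_j=1$ and $y_j=x_j$ after relabelling.
\end{itemize}
\end{lemma}

\begin{proof}
All limits are taken as $R_1\to\infty$. By \eqref{far}, $d(x_i,x_j)\to\infty$ for $i\ne j$. So the spaces $E(x_i)$ are asymptotically orthogonal, which gives the dimension.

\medskip\noindent{\bf Step 1: The energy and the gradient at $W_x$.} Put $v_0=u_0$ and $v_i=\U_{x_i}$ for $i\ge1$. Set
$$\Lambda=\sum_{i=1}^ke^{-\delta r_i},\qquad\mathcal T=\sum_{0\le i\ne j\le k}\int v_i^qv_j.$$
For $i,j\ge1$, Lemma~\ref{conv} and \eqref{far} give
$$\int v_i^qv_j\le Ce^{-c(r_i+r_j)}\le C\big(e^{-2cr_i}+e^{-2cr_j}\big).$$
If $f\not\equiv0$, choose $\sigma\in(\delta,c)$ close to $c$. By Lemmas~\ref{conv} and \ref{small}, the terms that contain $v_0$ and $v_i$ are $O(e^{-\sigma r_i})$. Hence $\mathcal T=o(\Lambda)$.

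Split $\int(1-a)v_i^{2^*}$ into the parts inside and outside $\mathcal V$. The second part is $O(e^{-2^*cr_i})$ by \eqref{far}. The first is comparable to $e^{-\delta r_i}$ by (B) and Lemma~\ref{conv}. Thus
$$C^{-1}e^{-\delta r_i}\le\int(1-a)v_i^{2^*}\le\int|1-a|v_i^{2^*}\le Ce^{-\delta r_i}\qquad(i\ge1).$$
Comparing with the two largest of the $v_i$ at each point, we have
$$\Big|W_x^{2^*}-\sum_{i\ge0}v_i^{2^*}\Big|+\Big|W_x^q-\sum_{i\ge0}v_i^q\Big|^{2^*/q}\le C\sum_{i\ne j}v_i^qv_j.$$
The equations for the $v_i$ now give
$$I(W_x)=b_k+\frac1{2^*}\sum_{i\ge1}\int(1-a)v_i^{2^*}+O(\mathcal T)\ge b_k+C^{-1}\Lambda.$$
They also give $I'(W_x)=\sum_{i\ge1}(1-a)v_i^q-a\big(W_x^q-\sum_{i\ge0}v_i^q\big)$. Estimating this function in $L^{2^*/q}$, we get
$$\|I'(W_x)\|_{H^{-1}}^2\le C\Lambda^{\frac{N+2}N}=o(\Lambda).$$

\medskip\noindent{\bf Step 2: Proof of (i).} Consider a sequence of configurations with $R_1\to\infty$, and unit vectors $w_n\perp E_x$. Let $w^0$ be the weak limit of $w_n$. For $i\ge1$, let $w^i$ be its weak limit after $x_i$ is translated to the origin. Then $\sum_{i\ge0}\|w^i\|^2\le1$, and $w^i\perp E(0)$ for $i\ge1$. By \eqref{nondeg} and Lemma~\ref{small},
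$$q\int aW_x^{q-1}w_n^2\to q\int au_0^{q-1}(w^0)^2+q\sum_{i\ge1}\int\U^{q-1}(w^i)^2\le1-\kappa'$$
for a fixed $\kappa'>0$. So $I''(W_x)$ is uniformly coercive on $E_x^\perp$ when $R_1$ is large. The map $I''$ is uniformly continuous on bounded sets. Hence, for small $\epsilon_0$,
$$I(W_x+w)\ge I(W_x)-C\|I'(W_x)\|_{H^{-1}}^2+C^{-1}\|w\|^2.$$
With Step 1 this proves (i).

\medskip\noindent{\bf Step 3: Proof of (ii).} Suppose that (ii) fails along a sequence with $R_1\to\infty$ and $\epsilon_0\to0$. The $t_j$ are bounded, because scalar products of bubbles are positive. Translate $x_i$ to the origin and take the weak limit. This shows that some $y_j$ stays at bounded distance from $x_i$. There are $k$ mutually diverging points $x_i$ and only $k$ points $y_j$, so exactly one does; call it $y_i$. The weak limit then shows that
$$\tau=\sum_i\big(|t_i-1|+d(x_i,y_i)\big)\to0.$$
By Taylor's formula, $w=e+o(\tau)$ with $e\in E_x$ and $\|e\|\ge\tau/C$. Since $w\perp E_x$, we get $\tau=0$ for all late terms of the sequence, a contradiction.
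\end{proof}

\section{The min-max scheme}\label{S5}

In this section $k=2^n$ is large. Let $\T=\R/2\pi\mathbb Z$, and let $D$ be the open unit ball about the origin of $\T^{N-1}$. Fix a Lipschitz map $\Theta:\T^{N-1}\to S^{N-1}$ which sends $D$ diffeomorphically onto a subset of $\omega$ and satisfies $\Theta^{-1}(\Theta(D))=D$. Such a map is obtained by collapsing the complement of the ball of radius $2$ to a point.

\subsection{Bubbles along a binary tree}

Take the full rooted binary tree of depth $n$, with leaves $1,\dots,k$. Attach to every vertex $\alpha$ other than the root a unit vector $e_\alpha\in\R^{N-1}$, in such a way that siblings receive opposite vectors. These labellings $e$ form the manifold $(S^{N-2})^{k-1}$. Let $\alpha(i,l)$ be the vertex of depth $l$ on the path from the root to the leaf $i$, and put
$$\zeta_i(e)=\sum_{l=1}^n4^{-l}e_{\alpha(i,l)}\in D.$$
These $k$ points are distinct. By compactness, the directions $\Theta(\zeta_i(e))$ are separated by some $\eta=\eta(k)>0$. Take $\epsilon_0$ and $R_1$ from Lemma~\ref{low}.

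The automorphism group $\Gamma$ of the tree has order $2^{k-1}$. It acts on the labellings and permutes the points $\zeta_i$ as it permutes the leaves. Hence the action is free. The quotient
$$\mathcal Y=\big((S^{N-2})^{k-1}\times[R_1,\infty)^k\big)/\Gamma$$
is a manifold with boundary, of dimension $(k-1)(N-2)+k$. A point $(e,r)$ of $\mathcal Y$ determines the unordered configuration $x_i=\xi(r_i,\Theta(\zeta_i(e)))$, and we denote it simply by $x$. Define
$$Y=\{W_x+w:\ x\in\mathcal Y,\ w\perp E_x,\ \|w\|\le\epsilon_0\}.$$
Let $\Sigma\subset Y$ consist of the functions $W_x+w$ for which $\min_ir_i=R_1$ or $\|w\|=\epsilon_0$. These sets are bounded in $\HH$. By Lemma~\ref{low}(i), there is $\gamma_k>0$ such that
\begin{equation}\label{Y}
I>b_k\ \text{ on }Y,\qquad I\ge b_k+\gamma_k\ \text{ on }\Sigma.
\end{equation}

\subsection{Bubbles along a closed curve}

Let $\mathcal M$ be the set of measures $\nu=\sum_{j=1}^kt_j\delta_{\vartheta_j}$ on $\T$ with $t_j\ge0$ and $\sum t_j\le T$, endowed with the weak topology. Carath\'eodory's theorem \cite[Chapter 4]{GSz} states that the Fourier coefficients of orders $1,\dots,k$ give a bijection from the nonnegative measures supported on at most $k$ points onto $\mathbb C^k$. This map is continuous and homogeneous, and the probability measures among them form a compact set. Hence $\mathcal M$ is a closed topological ball of dimension $2k$, whose boundary is $\{\nu(\T)=T\}$.

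Put $\mathcal X=\T^{N-2}\times\mathcal M$ and $Q=\mathcal X\times[R_0,R_2]$. Define the continuous map
$$h:Q\to\HH,\qquad h(z,\nu,R)=u_0+\int_\T\U_{\xi(R,\Theta(z,\vartheta))}\,d\nu(\vartheta).$$
Its image is bounded in $L^\infty$.

\begin{lemma}\label{test}
One can choose $T$, $R_0$ and $R_2>\max\{R_0,R_1\}$, depending on $k$, so that:
\begin{itemize}
\item[(i)] $I\circ h\le b_k$ where $R=R_0$ or $\nu(\T)=T$;
\item[(ii)] $I\circ h\le b_k+\gamma_k/4$ where $R=R_2$;
\item[(iii)] $I\circ h\le b_k+A_k$ on $Q$, where $A_k\to0$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
List $\vartheta_1,\dots,\vartheta_k$ in cyclic order, including repeated points and points of zero mass. Form the pairs $\{1,2\},\{3,4\},\dots$. In at least $k/4$ of these pairs the gap is at most $8\pi/k$. If $k\le e^{R_0}$, then by \eqref{cosh} the corresponding centres at radius $R_0$ satisfy $e^{d(y_i,y_j)}\le Ce^{2R_0}/k^2$. Lemma~\ref{up} gives
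$$I\circ h\le b_k+C_1ke^{-\delta R_0}-C_2^{-1}k\,(ke^{-R_0})^{2c}\qquad\text{where }R=R_0,$$
with $C_2$ independent of $k$. Define $R_0$ by
$$k=(C_1C_2)^{\frac1{2c}}e^{(1-\frac\delta{2c})R_0}.$$
Then $R_0\to\infty$ with $k$, and $k\le e^{R_0}$ for large $k$. The last two terms above cancel, so $I\circ h\le b_k$ where $R=R_0$.

Lemma~\ref{up} with $\mathcal P=\emptyset$ gives (iii) with
$$A_k=C_1ke^{-\delta R_0}=Ce^{(1-\frac\delta{2c}-\delta)R_0}.$$
This tends to zero because $\delta>\frac{2c}{2c+1}$. The same lemma gives (ii) for large $R_2$. Finally, if $\nu(\T)=T$, then some $t_j\ge T/k$, and \eqref{shift} gives
$$I\circ h\le I(u_0)+Nm\Big(\frac{T^2}2-\frac{\inf a}{2^*}\Big(\frac Tk\Big)^{2^*}\Big).$$
This is at most $b_k$ for large $T$.
\end{proof}

\subsection{Linking}

Let $\mathcal F$ be the class of continuous maps $H:Q\to\HH$ with $H=h$ on $\partial Q$.

\begin{proposition}\label{link}
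The image of every $H\in\mathcal F$ meets $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $H(Q)\cap\Sigma=\emptyset$. Let $\Pi_x$ be the orthogonal projection onto $E_x$. The spaces $E_x$ form a vector bundle over $\mathcal Y$, of rank
$$k(N+1)=(2k+N-2)+\big((k-1)(N-2)+k\big)=\dim\mathcal X+\dim\mathcal Y.$$
Consider the section
$$\Psi(z,\nu,R,x)=\Pi_x\big(H(z,\nu,R)-W_x\big)$$
over the relatively open set $\mathcal O\subset\operatorname{int}\mathcal X\times[R_0,R_2]\times\operatorname{int}\mathcal Y$ on which $\|H-W_x\|<\epsilon_0$. At a zero of $\Psi$, the value of $H$ lies in $Y$.

\medskip\noindent{\bf Claim 1:} \emph{The zero set of $\Psi$ is compact and has no point with $R=R_0$.}

If some $r_i\to\infty$, then $\U_{x_i}\rightharpoonup0$. Since $H(Q)$ is compact, taking the scalar product with $\U_{x_i}$ gives $\liminf\|H-W_x\|\ge\|\U\|>\epsilon_0$. So the radii are bounded on the zero set, and every sequence of zeros has a limit point in $Q\times\mathcal Y$. At this point the value of $H$ lies in $Y\setminus\Sigma$. Hence $\min r_i>R_1$ and $\|H-W_x\|<\epsilon_0$ there. By \eqref{Y} and Lemma~\ref{test}(i), also $\nu(\T)<T$ and $R>R_0$. This proves the claim.

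\medskip
By the homotopy invariance of intersection numbers, the restriction of $\Psi$ to $R=R_2$ has intersection number $0$ modulo $2$ with the zero section. The next claim contradicts this.

\medskip\noindent{\bf Claim 2:} \emph{For $R=R_2$ there is exactly one zero, and it is nondegenerate.}

Here $H=h$. By Lemma~\ref{low}(ii) and the properties of $\Theta$, the zeros are given by
$$\nu=\sum_i\delta_{\vartheta_i},\qquad r_i=R_2,\qquad(z,\vartheta_i)=\zeta_i(e)\quad(1\le i\le k).$$
Thus all the $\zeta_i(e)$ must lie on one line parallel to the last basis vector $e_*$. Taking differences and midpoints of siblings, from the leaves upwards, we see that this happens exactly when $e_\alpha=\pm e_*$ for all $\alpha$. These $2^{k-1}$ labellings form one orbit of $\Gamma$. So there is exactly one zero.

Near it, use the coordinates $z,t_i,\vartheta_i,e,r_i$. Put $y_i=\xi(R_2,\Theta(z,\vartheta_i))$. Since $h-W_x$ vanishes at the zero, the differential of $\Psi$ there is
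$$\sum_i\big(\dot t_i\,\U_{x_i}+D_y\U_y|_{y=x_i}(\dot y_i-\dot x_i)\big).$$
If it vanishes, then $\dot t_i=0$, $\dot r_i=0$ and $(\dot z,\dot\vartheta_i)=\dot\zeta_i$. Each $\dot e_\alpha$ is orthogonal to $e_*$. Hence $\dot\vartheta_i=0$, and all the $\dot\zeta_i$ are equal. The same argument on siblings gives $\dot e=0$, and then $\dot z=0$. So the differential is invertible.
\end{proof}

Let $M\ge M_0$ be larger than the $L^\infty$ bound of $h(Q)$, and define
$$\beta_{k,M}=\inf_{H\in\mathcal F}\max_QI_M\circ H.$$
We have $I_M\ge I$ and $I_M\circ h=I\circ h$. So Proposition~\ref{link}, \eqref{Y} and Lemma~\ref{test} give
\begin{equation}\label{window}
\max_{\partial Q}I_M\circ h<b_k+\gamma_k\le\beta_{k,M}\le b_k+A_k.
\end{equation}
By the general minimax principle \cite[Theorem 2.8]{W}, $I_M$ has a Palais--Smale sequence at the level $\beta_{k,M}$.

\section{Multiplicity of positive solutions}\label{S6}

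\noindent{\bf Proof of Theorem~\ref{T1} concluded.}
\begin{proof}
By Proposition~\ref{blow}, for all large $M$ every critical point of $I_M$ is bounded by $M$. It is therefore a critical point of $I$ with the same energy.

(i) Fix a large $k=2^n$ and then a large $M$. By \eqref{window} and Proposition~\ref{PS}, there is a critical point $u_k$ of $I$ with
\begin{equation}\label{residue}
I(u_k)-I(u_0)\in m\mathbb Z+[\gamma_k,A_k].
\end{equation}
Since $\gamma_k>0$ and $A_k\to0$, the residues of $I(u_k)-I(u_0)$ modulo $m$ are positive and tend to zero. Hence the $u_k$ have infinitely many distinct energies.

(ii) Carry out the construction of Section~\ref{S5} with $f$ replaced by $0$. Given $n$, choose powers of two $k_1<\dots<k_n$ such that the intervals $J_i=[\gamma_{k_i}/2,2A_{k_i}]$ are disjoint subsets of $(0,m)$. The corresponding sets $h(Q)$ and $\Sigma$ are bounded in $\HH$. So $|\int fu|<\gamma_{k_i}/8$ on them if $\|f\|_{H^{-1}}$ is small, independently of $M$.

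The min-max level of $I_M$ over the $i$-th class then lies in $k_im+J_i$, and it exceeds the values of $I_M\circ h$ on $\partial Q$. Proposition~\ref{PS} gives a solution with energy in $m\mathbb Z+J_i$. These $n$ solutions are distinct.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T2} concluded.}
\begin{proof}
Now $f\equiv0$ and $b_k=km$. The truncated functional of the potential $a_s$ is
$$I_{M,s}=I_M+s\Phi_M,\qquad\Phi_M(u)=\int\chi aG_M(u)\ge0.$$

\noindent{\bf Step 1: A common scheme.} Construct $\Sigma$ and $\gamma_k$ for the potential $a_0=a$. Choose $T,R_0,R_2$ so that Lemma~\ref{test} holds for $a_1$, with this $\gamma_k$. By monotonicity in $s$, both \eqref{Y} and Lemma~\ref{test} hold for every $a_s$. Hence the same class $\mathcal F$ defines, for all large integers $M$, a nondecreasing function
$$\beta_{k,M}:[0,1]\to[km+\gamma_k,\,km+A_k],\qquad\beta_{k,M}(s)=\inf_{H\in\mathcal F}\max_QI_{M,s}\circ H.$$
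Its derivative exists almost everywhere, and $\int_0^1\beta_{k,M}'\le A_k$. Apply Fatou's lemma first in $M$ and then in $k$. For almost every $s$, all these derivatives exist and
\begin{equation}\label{fatou}
\liminf_{k\to\infty}\ \liminf_{M\to\infty}\ \beta_{k,M}'(s)=0.
\end{equation}
Fix such an $s$.

\medskip\noindent{\bf Step 2: Critical points with small $\Phi_M$.} We claim that $I_{M,s}$ has a critical point $u_{k,M}$ with
\begin{equation}\label{struwe}
I_{M,s}(u_{k,M})\in m\mathbb Z+[\gamma_k,A_k],\qquad\Phi_M(u_{k,M})\le\beta_{k,M}'(s).
\end{equation}
Write $\beta=\beta_{k,M}$ and let $\tau\downarrow0$. Choose $H_\tau\in\mathcal F$ with $\max I_{M,s+\tau}\circ H_\tau\le\beta(s+\tau)+\tau^2$. Set
$$\mathcal S_\tau=\{u\in H_\tau(Q):\ I_{M,s}(u)\ge\beta(s)-\tau^2\}.$$
On $\mathcal S_\tau$ we have $I_{M,s}\le\beta(s)+C\tau$ and
$$\Phi_M=\frac{I_{M,s+\tau}-I_{M,s}}\tau\le\beta'(s)+o(1).$$
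There is a point $v_\tau$ within distance $2\sqrt\tau$ of $\mathcal S_\tau$ such that
$$|I_{M,s}(v_\tau)-\beta(s)|\le2C\tau,\qquad\|I_{M,s}'(v_\tau)\|_{H^{-1}}\le8C\sqrt\tau.$$
Indeed, otherwise the quantitative deformation lemma \cite[Lemma 2.3]{W} gives a deformation which does not increase $I_{M,s}$, fixes $h(\partial Q)$, and pushes $\mathcal S_\tau$ below $\beta(s)-C\tau$. Composing it with $H_\tau$ would contradict the definition of $\beta(s)$.

The $v_\tau$ form a Palais--Smale sequence, so they are bounded. Since $\Phi_M$ is uniformly continuous on bounded sets, $\limsup\Phi_M(v_\tau)\le\beta'(s)$. By Proposition~\ref{PS} and Fatou's lemma, a weak limit of the $v_\tau$ satisfies \eqref{struwe}.

\medskip\noindent{\bf Step 3: Removing the truncation.} Outside the open ball $\{\chi>0\}$, the functions $a_s$ and $a$ agree together with their first two derivatives. So $Z(a_s)$ is a compact subset of this ball. Thus $\chi a\ge\kappa_1>0$ in a neighbourhood of $Z(a_s)$.

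By \eqref{fatou}, there are infinitely many $k$ such that $\beta_{k,M}'(s)<\kappa_0\kappa_1/2$ along a sequence $M\to\infty$. Fix such a $k$. If $\max u_{k,M}>M$ along this whole sequence, then Proposition~\ref{blow}, applied to $a_s$, gives $\limsup\Phi_M(u_{k,M})\ge\kappa_0\kappa_1$. This contradicts \eqref{struwe}.

Hence $u_{k,M}\le M$ for some $M$. We obtain a solution of $(P_{a_s,0})$ with energy in $m\mathbb Z+[\gamma_k,A_k]$, for infinitely many $k$. We conclude as after \eqref{residue}.
\end{proof}

\section{Existence for potentials that are smooth on the closed ball}\label{S7}

\noindent{\bf Proof of Theorem~\ref{T3}.}
\begin{proof}
Hypothesis (A) holds, and $1-|x|$ is comparable to $e^{-d(x,0)}$. By Taylor's formula in the radial variable, one of the following occurs:
\begin{align}
&1-a(x)=\big(b(x/|x|)+o(1)\big)(1-|x|)^j\quad\text{as }|x|\to1,\label{slow}\\
&|1-a(x)|\le Ce^{-Nd(x,0)}.\label{flat}
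\end{align}
In \eqref{slow}, the function $b\not\equiv0$ is continuous and $1\le j\le N-1<2c$. If $b$ is positive somewhere, then (B) holds with $\delta=j$, and Theorem~\ref{T1} applies. In the other cases we suppose that there is no solution and derive a contradiction.

For a convex combination $v$ of two bubbles, let $t_v$ maximize $t\mapsto I(tv)$ on $(0,\infty)$. The functions $t_vv$ are uniformly bounded. Fix $M\ge M_0$ above this bound. By Proposition~\ref{blow}, we may take $M$ so large that $0$ is the only critical point of $I_M$. By Proposition~\ref{PS}, every Palais--Smale level of $I_M$ then lies in $m\mathbb Z$.

Let $\mathcal N=\{u\ne0:I_M'(u)u=0\}$. Since $tg_M'\ge pg_M$ with $p>1$, this is a closed $C^1$ manifold and $m_1=\inf_{\mathcal N}I_M>0$. For the same reason, Palais--Smale sequences of $I_M|_{\mathcal N}$ are Palais--Smale sequences of $I_M$. So Ekeland's principle gives $m_1\ge m$. Note that $t_vv\in\mathcal N$ and $I_M(t_vv)=I(t_vv)$.

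\medskip\noindent{\bf Case 1:} \emph{\eqref{slow} holds and $b(\theta)<0$ for some $\theta$.} Let $v=\U_{\xi(R,\theta)}$. By \eqref{far}, for large $R$,
$$\int(a-1)v^{2^*}\ge C^{-1}e^{-jR}-Ce^{-2^*cR}>0.$$
Hence $I(t_vv)<m$, which contradicts $m_1\ge m$.

\medskip\noindent{\bf Case 2:} \emph{\eqref{flat} holds.} We use the scheme of Bahri--Li \cite{BLi}. Lemma~\ref{up} applies with $\delta=N<2^*c$. With $k=1$ and $R\to\infty$, it gives $m_1=m$. Define
$$\mathsf B(u)=\int x\,u_+^{2^*}\,dV(x)\in\R^N,\qquad m_2=\inf\{I_M(u):u\in\mathcal N,\ \mathsf B(u)=0\}.$$
We claim that $m_2>m$. Otherwise, by Ekeland's principle and Proposition~\ref{PS}, a minimizing sequence has the form $\U_{y_n}+o(1)$ with $|y_n|\to1$. Along it $|\mathsf B|\to Nm$, which is impossible.

Fix $\theta_0\in S^{N-1}$. On the closed unit ball define $\varphi(s\theta)=t_vv\in\mathcal N$, where
$$v=s\,\U_{\xi(R,\theta)}+(1-s)\U_{\xi(R,\theta_0)},\qquad0\le s\le1,\quad\theta\in S^{N-1}.$$
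The two centres are at distance at most $2R$, and $2c<N$. So for large $R$, Lemma~\ref{up} gives
$$\max I_M\circ\varphi\le2m+2C_1e^{-NR}-C_1^{-1}e^{-2cR}<2m,\qquad\max_{S^{N-1}}I_M\circ\varphi\le m+C_1e^{-NR}<m_2.$$
By symmetry, $\mathsf B(\varphi(\theta))$ is a positive multiple of $\theta$ for $\theta\in S^{N-1}$. By Brouwer's theorem, every continuous map of the ball into $\mathcal N$ that agrees with $\varphi$ on $S^{N-1}$ meets $\{\mathsf B=0\}$. The min-max level over these maps is therefore a Palais--Smale level in $[m_2,2m)\subset(m,2m)$. This contradiction completes the proof.
\end{proof}

\end{document}
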